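\documentclass[a4paper]{article}
\usepackage{a4,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\cl}{\overline{\Omega}^1}
\newcommand{\bd}{\partial^1\Omega}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eR}{\overline{\R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Dp}{D^p}
\newcommand{\bCp}{\overline{C}_p}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DU}{\mathcal{DU}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\uS}{\overline{S}}
\newcommand{\lS}{\underline{S}}
\newcommand{\uW}{\overline{W}}
\newcommand{\lW}{\underline{W}}
\newcommand{\uZ}{\overline{Z}}
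\newcommand{\lZ}{\underline{Z}}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of Sobolev-resolutivity and invariance for
$p$-harmonic functions on arbitrary compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
Bj\"orn, Bj\"orn and Sj\"odin showed that quasicontinuous functions of
finite $p$-energy are Sobolev-resolutive on every compactification of a
bounded domain, and that Sobolev--Perron solutions do not see sets of
capacity zero. We deduce both results, in their full generality, from a
single inequality. The idea is to use the infimum of a sequence of upper
functions as an obstacle. This replaces the convergence theorem for
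obstacle problems on which the earlier proof rests. We also do not need to
know that Perron solutions are $p$-harmonic.
}

\bigskip
\noindent{\small \emph{Key words and phrases}:
compactification, Dirichlet problem, invariance, metric space,
obstacle problem, Perron solution, $p$-harmonic function, resolutive.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31E05; Secondary: 31C45, 35J92.}

\section{Introduction}

The Dirichlet problem for $p$-harmonic functions in a bounded domain $\Om$
has two standard generalized solutions. The Sobolev solution $Hf$ minimizes
the $p$-energy among functions with the same Sobolev boundary values as $f$.
The upper Perron solution is the infimum of the superharmonic functions
lying above $f$ at the boundary. If it is finite and equals its lower
counterpart, then $f$ is \emph{resolutive} and the solution is denoted by
$Pf$. It is a basic question when $Pf$ exists and equals $Hf$.

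The nonlinear Perron method was developed in $\R^n$ by
Granlund--Lindqvist--Martio~\cite{GLM}, Kilpel\"ainen~\cite{Kilp} and
Heinonen--Kilpel\"ainen--Martio~\cite{HKM}, and for ideal boundaries by
Maeda--Ono~\cite{MO}. In metric spaces, resolutivity and invariance results
are due to Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS2}, \cite{BBSdir} and
Hansevi~\cite{Han2}. Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBSj} treated an
arbitrary compactification $\cl=\Om\cup\bd$. They also introduced the
\emph{Sobolev--Perron solutions} $Sf$, for which the superharmonic
functions must lie in the space $\Dp(\Om)$ of functions with finite energy.
Our purpose is to give a simpler proof of their main result,
\cite[Theorem~6.4 and Proposition~7.1]{BBSj}, which contains
\cite[Theorem~1.1]{BBSj} and reads as follows.

\begin{thm}\label{thm-main}
Let $\cl$ be any compactification of $\Om$.
\begin{enumerate}
\item[\textup{(a)}]
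If $f:\cl\to\eR$ is $\bCp$-quasicontinuous and $f|_\Om\in\Dp(\Om)$, then
$f|_{\bd}$ is Sobolev-resolutive and $Sf=Pf=Hf$.
\item[\textup{(b)}]
If $f,\tilde f:\bd\to\eR$ agree outside a set of zero $\bCp$-capacity, then
$\uS\tilde f=\uS f$. In particular, if $f$ is Sobolev-resolutive, then so is
$\tilde f$, and $S\tilde f=Sf$.
\end{enumerate}
\end{thm}

The standing assumptions, given in Section~\ref{sect-prelim}, are those
of~\cite{BBSj}. The data may be unbounded, and $\cl$ need not be metrizable.

The proof in~\cite{BBSj} follows a scheme from~\cite{BBS2}
and~\cite{BBSdir}. One shows that $Hf$ is quasicontinuous up to the boundary
and that $\bCp$ is an outer capacity
\cite[Propositions~4.4 and~4.2]{BBSj}. Upper functions are then obtained
from obstacle problems, and their limit is identified by a convergence
theorem for such problems \cite[Proposition~5.4]{BBSj}, proved
in~\cite{Han2}. That theorem is applied once more to handle unbounded data.
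The passage from quasievery point to every point uses the $p$-harmonicity of
Perron solutions, which depends on Poisson modifications. Convergence
theorems for obstacle problems also underlie the later treatments in other
settings by Bj\"orn--Bj\"orn--Mwasa~\cite{BBM},
Bj\"orn--Bj\"orn--Latvala~\cite{BBL} and Bj\"orn--Bj\"orn--Kim~\cite{BBK}.
For the Laplacian and continuous data, Gantumur~\cite{Gan} recently gave a
short Hilbert space proof of $Pf=Hf$, using exhaustions by regular domains.

None of these auxiliary results is used here. We rely instead on the
following remark: \emph{an obstacle which does not raise the minimal energy
lies below $Hf$.} To see how it works, let $f$ in (a) be continuous. For
each compactly supported Lipschitz function $\phi$, the obstacle problem
with obstacle and boundary values $f+\phi$ produces an upper function. This
function lies above $\uS f$, has the Sobolev boundary values of $f$, and has
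no more energy than $f+\phi$. As $f+\phi$ can approximate $Hf$, the obstacle
$\uS f$ does not raise the minimal energy, and so $\uS f\le Hf$
quasieverywhere. The general case needs only a correction of small energy,
and one application of Harnack's inequality removes the exceptional set.
Weak compactness enters only through the solvability of the obstacle
problem, which the earlier proof needs as well.

Three ingredients are borrowed. Adding a series of capacitary test functions
to an obstacle is an idea from \cite[Section~5]{BBS2}. Obstacles which are
switched off on an exhaustion of $\Om$ appear in the proof of
\cite[Theorem~9.2]{BBSj}. The inequality $\lP f\le\uP f$ is proved by the
usual compactness argument, cf.\ \cite[Proposition~7.2]{BBSdir}. The use of
the infimum of upper functions as an obstacle is, to our knowledge, new in
this context.

Sections~\ref{sect-prelim} and~\ref{sect-pharm} contain the definitions and
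the standard facts that we quote. The whole proof of Theorem~\ref{thm-main}
is in Sections~\ref{sect-obst} and~\ref{sect-Perron}. In
Section~\ref{sect-Wiener} we show that the same argument gives the
corresponding results for Sobolev--Wiener solutions.

\section{Metric measure spaces and capacities}\label{sect-prelim}

\emph{Throughout, $1<p<\infty$ and $X$ is a complete metric space with a
doubling measure $\mu$ supporting a $(1,p)$-Poincar\'e inequality. The set
$\Om\subset X$ is nonempty, bounded and open, with $C_p(X\setm\Om)>0$.
Moreover, $\cl=\Om\cup\bd$ is a compactification of $\Om$, that is, a compact
Hausdorff space containing $\Om$ as a dense subspace, and $\bd=\cl\setm\Om$.}

\medskip

Our reference for this section is Bj\"orn--Bj\"orn~\cite{BB}. Closed bounded
subsets of $X$ are compact. Neighbourhoods are open, and functions are
defined everywhere, with values in $\eR=[-\infty,\infty]$.

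The space $\Dp(\Om)$ consists of the measurable functions $v$ having an upper
gradient in $L^p(\Om)$. With $g_v$ denoting the minimal $p$-weak upper
gradient (which is $|\nabla v|$ in $\R^n$), we write
\[
  [v]=\|g_v\|_{L^p(\Om)}.
\]
The Newtonian space $\Np(\Om)=\Dp(\Om)\cap L^p(\Om)$ is normed by
$\|v\|_{\Np(\Om)}^p=\|v\|_{L^p(\Om)}^p+[v]^p$, and $\Np_0(\Om)$ consists of
the functions whose zero extensions belong to $\Np(X)$. The capacity
$C_p(E)$ is the infimum of $\|v\|^p_{\Np(X)}$ over all $v$ with $v\ge1$ on
$E$. It is countably subadditive and dominates $\mu$, and \emph{q.e.}\ means
outside a set of zero $C_p$-capacity.

Functions in $\Dp(\Om)$ are finite q.e., and changing them on a set of
capacity zero does not affect their $p$-weak upper gradients. It is
therefore enough that sums and differences are defined q.e. With this
understanding, $\Dp(\Om)$ is a vector lattice and $[\,\cdot\,]$ is a seminorm
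on it. Also $g_{(c-v)_+}=g_v\chi_{\{v<c\}}$ a.e.\ for $c\in\R$. A series of
nonnegative functions with summable $\Np(\Om)$-norms has its pointwise sum in
$\Np(\Om)$.

The next definition is from \cite[Section~4]{BBSj}.

\begin{deff}
For $E\subset\cl$, the capacity $\bCp(E)$ is the infimum of
$\|v\|_{\Np(\Om)}^p$ over all $v\in\Np(\Om)$ such that
\[
  v\ge1 \text{ on } E\cap\Om
  \quad\text{and}\quad
  \liminf_{\Om\ni y\to x}v(y)\ge1 \text{ for } x\in E\cap\bd.
\]
A function $f:\cl\to\eR$ is \emph{$\bCp$-quasicontinuous} if there are open
sets $U\subset\cl$ of arbitrarily small $\bCp$-capacity for which
$f|_{\cl\setm U}$ is finite and continuous.
\end{deff}

Here and below, limits at points of $\bd$ refer to the topology of $\cl$.

\section{\texorpdfstring{$p$}{p}-harmonic and superharmonic functions}
\label{sect-pharm}

A continuous function $u\in\Np_{\rm loc}(G)$ is \emph{$p$-harmonic} in the
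open set $G$ if
$\int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_{u+\phi}^p\,d\mu$ for all
$\phi\in\Np_0(G)$. For $v\in\Dp(\Om)$ and an arbitrary $\sigma:\Om\to\eR$, put
\[
  \K_{\sigma,v}=\{w\in\Dp(\Om): w-v\in\Np_0(\Om)
  \text{ and } w\ge\sigma \text{ q.e.}\}.
\]
A \emph{solution of the $\K_{\sigma,v}$-obstacle problem} is a minimizer of
$[\,\cdot\,]$ in this class. The continuous solution for
$\sigma\equiv-\infty$ is denoted by $Hv=H_\Om v$. Note that $H(-v)=-Hv$.

A lower semicontinuous function $u:\Om\to(-\infty,\infty]$, not identically
$\infty$ in any component, is \emph{superharmonic} if $H_G\phi\le u$ in $G$
whenever $G\Subset\Om$ is nonempty and open, $\phi\in\Lip(X)$, and
$\phi\le u$ on $\partial G$. Then $-u$ is called \emph{subharmonic}. A
function $u$ is \emph{lsc-regularized} if
$u(x)=\lim_{r\to0}\essinf_{B(x,r)}u$ for all $x\in\Om$. An inequality between
lsc-regularized functions which holds q.e.\ in an open set thus holds
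everywhere in that set.

We quote five standard facts. None of them involves a compactification or
the Perron method.

\begin{enumerate}
\item[(F1)]
If $\K_{\sigma,v}\ne\varnothing$, then the obstacle problem has a solution,
and any two solutions agree q.e. See Hansevi~\cite[Theorem~3.4]{Han1}.
\item[(F2)]
The solution can be chosen lsc-regularized. It is then superharmonic in
$\Om$, and $p$-harmonic in every open set where $\sigma\equiv-\infty$.
Conversely, a superharmonic $u\in\Dp(\Om)$ is the lsc-regularized solution
of the $\K_{u,u}$-obstacle problem. See Kinnunen--Martio~\cite{KM},
Kinnunen--Shanmugalingam~\cite{KS} or \cite[Chapters~7--9]{BB}.
\item[(F3)]
If $u$ is the lsc-regularized solution of the $\K_{\sigma,v}$-obstacle
problem, $v'\in\Dp(\Om)$ and $v'\le v$ q.e., then $Hv'\le u$ in $\Om$. See
\cite[Lemma~3.6]{Han1}.
\item[(F4)]
(Harnack's inequality) There are constants $A,\Lambda\ge1$ such that
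$\sup_Bu\le A\inf_Bu$ whenever $B$ is a ball and $u\ge0$ is $p$-harmonic in
the dilated ball $\Lambda B\subset\Om$. See \cite[Theorem~8.12]{BB}.
\item[(F5)]
The space $\Lip_c(\Om)$ of Lipschitz functions with compact support in $\Om$
is dense in $\Np_0(\Om)$. See Shanmugalingam~\cite{Sh} or
\cite[Chapter~5]{BB}. In $\R^n$ this is the usual definition of
$W^{1,p}_0(\Om)$.
\end{enumerate}
By (F2) and (F3),
\begin{equation}\label{eq-Hu}
  Hu\le u \quad\text{for every superharmonic } u\in\Dp(\Om).
\end{equation}

\section{The infimum as an obstacle}\label{sect-obst}

We begin with the remark from the introduction.

\begin{lem}\label{lem-key}
Let $v\in\Dp(\Om)$ and $\sigma:\Om\to\eR$. If\/
$\inf\{[w]:w\in\K_{\sigma,v}\}\le[Hv]$, then $\sigma\le Hv$ q.e.
\end{lem}

\begin{proof}
By (F1), the infimum is attained at some
$w\in\K_{\sigma,v}\subset\K_{-\infty,v}$. As $[w]\le[Hv]$, this $w$ also
solves the $\K_{-\infty,v}$-obstacle problem. By uniqueness,
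$Hv=w\ge\sigma$ q.e.
\end{proof}

The following proposition supplies all the upper functions that we need.

\begin{prop}\label{prop-key}
Let $v\in\Dp(\Om)$, $0\le\psi\in\Np(\Om)$ and $x_0\in\Om$, and put
\[
  v_j=\max\{v,-j\}+\psi/j,\qquad j=1,2,\ldots.
\]
Then there are compact sets $K_j\subset\Om$ and superharmonic functions
$u_j\in\Dp(\Om)$, each bounded from below, such that
\[
  u_j\ge v_j \text{ q.e.\ in } \Om\setm K_j
  \quad\text{and}\quad
  \inf_j u_j(x_0)\le Hv(x_0).
\]
\end{prop}

\begin{proof}
The functions $\eta_j=v_j-v=(-j-v)_++\psi/j$ decrease to $0$ q.e., and
\[
  [\eta_j]\le\|g_v\chi_{\{v<-j\}}\|_{L^p(\Om)}+[\psi]/j\to0.
\]
Fix $0<\delta<\dist(x_0,X\setm\Om)$ and let
$K_j=\{x:\dist(x,X\setm\Om)\ge\delta/j\}$. Put $\sigma_j=-\infty$ on $K_j$
and $\sigma_j=v_j$ in $\Om\setm K_j$. Then $v_j\in\K_{\sigma_j,v_j}$, and we
let $u_j$ be the lsc-regularized solution of this obstacle problem. By (F2),
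$u_j$ is superharmonic in $\Om$ and $p$-harmonic in the interior of $K_1$.
By (F3), $u_j\ge-j$ and $u_j\ge Hv$. It remains to estimate
$s:=\inf_ju_j$ at $x_0$.

If $\phi\in\Lip_c(\Om)$, then $v_j+\phi\in\K_{\sigma_j,v_j}$ for all large
$j$, and for such $j$,
\[
  [u_j-\eta_j]\le[v_j+\phi]+[\eta_j]\le[v+\phi]+2[\eta_j].
\]
Since $Hv-v$ can be approximated by such $\phi$, by (F5), we get
\[
  \limsup_{j\to\infty}\,[u_j-\eta_j]\le[Hv].
\]
Now fix $k$. For $j\ge k$ we have $u_j-\eta_j\ge s-\eta_k$ q.e.\ and
$(u_j-\eta_j)-v=u_j-v_j\in\Np_0(\Om)$, that is,
$u_j-\eta_j\in\K_{s-\eta_k,v}$. Lemma~\ref{lem-key} gives $s-\eta_k\le Hv$
q.e. Letting $k\to\infty$ shows that $s\le Hv$ q.e.

Finally, let $B$ be a ball centred at $x_0$ with $\Lambda B\subset K_1$. Pick
$y\in B$ with $s(y)\le Hv(y)$, and let $m=\inf_{\Lambda B}Hv$. By (F4),
$u_j(x_0)-m\le A(u_j(y)-m)$ for all $j$. Hence
\[
  s(x_0)-Hv(x_0)\le s(x_0)-m\le A(s(y)-m)\le A\osc_{\Lambda B}Hv.
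\]
The right-hand side tends to $0$ as $B$ shrinks, since $Hv$ is continuous.
\end{proof}

\section{Sobolev-resolutivity and invariance}\label{sect-Perron}

\begin{deff}
For $f:\bd\to\eR$, the class $\UU_f$ consists of the superharmonic functions
$u$ which are bounded from below and satisfy
$\liminf_{\Om\ni y\to x}u(y)\ge f(x)$ at every $x\in\bd$. Put
$\DU_f=\UU_f\cap\Dp(\Om)$ and, with $\inf\varnothing=\infty$,
\[
  \uP f=\inf_{u\in\UU_f}u,\quad \lP f=-\uP(-f),\quad
  \uS f=\inf_{u\in\DU_f}u,\quad \lS f=-\uS(-f).
\]
If $\uP f=\lP f$ is real-valued, it is denoted by $Pf$ and $f$ is
\emph{resolutive}. If $\uS f=\lS f$ is real-valued, it is denoted by $Sf$
and $f$ is \emph{Sobolev-resolutive}.
\end{deff}

The next notion covers the hypotheses of both parts of
Theorem~\ref{thm-main}. The set $E$ in it need not be open.

\begin{deff}\label{def-maj}
A function $v\in\Dp(\Om)$ is a \emph{quasimajorant} of $f:\bd\to\eR$ if there
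are sets $E\subset\cl$ of arbitrarily small $\bCp$-capacity with the
following property: for each $x\in\bd\setm E$ and each real $c<f(x)$, there
is a neighbourhood $V$ of $x$ such that $v>c$ in $(V\cap\Om)\setm E$.
\end{deff}

\begin{thm}\label{thm-maj}
If $v$ is a quasimajorant of $f:\bd\to\eR$, then $\uS f\le Hv$ in $\Om$.
\end{thm}

\begin{proof}
For $k=1,2,\ldots$, choose $E_k$ as in Definition~\ref{def-maj} with
$\bCp(E_k)<(k2^k)^{-p}$. There is then $\psi_k\ge0$ with
$\|\psi_k\|_{\Np(\Om)}<2^{-k}$ which is at least $k$ on $E_k\cap\Om$ and has
lower limit at least $k$ at each point of $E_k\cap\bd$. Let $x_0\in\Om$ and
apply Proposition~\ref{prop-key} with $\psi=\sum_k\psi_k$. It suffices to
show that each $u_j$ belongs to $\DU_f$.

Let $x\in\bd$, let $c<f(x)$ be real, and choose $k>j(c+j)$. Near $x$, every
point of $\Om$ satisfies
\[
  v>c \quad\text{or}\quad \psi>j(c+j).
\]
Indeed, if $x\in E_k$, then the second inequality holds near $x$. If
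$x\notin E_k$, then near $x$ the first one holds outside $E_k$ and the second
one on $E_k$. Either inequality implies that $v_j>c$. So $v_j>c$ in
$V\cap\Om$ for some neighbourhood $V$ of $x$, which we may take disjoint from
the compact set $K_j$. Thus $u_j\ge c$ q.e.\ in $V\cap\Om$, and hence
everywhere there, as $u_j$ is lsc-regularized. This shows that
$\liminf_{\Om\ni y\to x}u_j(y)\ge f(x)$.
\end{proof}

We also need the well-known comparison of upper and lower solutions, and
include its proof.

\begin{lem}\label{lem-comp}
If $u$ is superharmonic, $w$ is subharmonic, and $w<u$ outside a compact set
$K\subset\Om$, then $w\le u$ in $\Om$. Consequently, for every $f:\bd\to\eR$,
\[
  \lS f\le\lP f\le\uP f\le\uS f.
\]
\end{lem}

\begin{proof}
Take a nonempty open set $G$ with $K\subset G\Subset\Om$. On $\partial G$,
the function $u$ is the limit of an increasing sequence $\phi_i\in\Lip(X)$.
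The compact sets $\{x\in\partial G:\phi_i(x)\le w(x)\}$ decrease to the empty
set, so $w<\phi_i\le u$ on $\partial G$ for some $i$. By definition,
$w\le H_G\phi_i\le u$ in $G$, which proves the first claim.

Next let $u\in\UU_f$, $-w\in\UU_{-f}$ and $\eps>0$. Since $u$ and $-w$ are
bounded from below, each point of $\bd$ has a neighbourhood $V$ with
$w-\eps<u$ in $V\cap\Om$. These neighbourhoods cover all of $\cl$ except for
a compact subset of $\Om$. Hence $w-\eps\le u$ in $\Om$, and so
$\lP f\le\uP f$. The other two inequalities hold because
$\DU_{\pm f}\subset\UU_{\pm f}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(a) By quasicontinuity, $f|_\Om$ is a quasimajorant of $f|_{\bd}$, and
likewise for $-f$. Theorem~\ref{thm-maj} and Lemma~\ref{lem-comp} give
\[
  Hf=-H(-f)\le\lS f\le\lP f\le\uP f\le\uS f\le Hf.
\]

(b) Every $u\in\DU_f$ is a quasimajorant of $\tilde f$, with
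$E=\{f\ne\tilde f\}$. Hence $\uS\tilde f\le Hu\le u$, by
Theorem~\ref{thm-maj} and~\eqref{eq-Hu}. Thus $\uS\tilde f\le\uS f$, and
equality holds by symmetry. Applying this to $-f$ and $-\tilde f$ gives
$\lS\tilde f=\lS f$.
\end{proof}

Since every $u\in\DU_f$ is a quasimajorant of $f$, Theorem~\ref{thm-maj}
and~\eqref{eq-Hu} also yield a formula for arbitrary data.

\begin{cor}
For every $f:\bd\to\eR$,
\[
  \uS f=\inf\{Hv: v \text{ is a quasimajorant of } f\}.
\]
\end{cor}

A related description of Perron solutions on finely open sets, in terms of
fine minimizers, is given in~\cite{BBL}.

\section{Sobolev-harmonizability}\label{sect-Wiener}

For $f:\Om\to\eR$, the upper Wiener solution $\uW f$ is the infimum of the
superharmonic functions which are bounded from below and majorize $f$
everywhere outside some compact subset of $\Om$. Admitting only functions in
$\Dp(\Om)$ gives the upper Sobolev--Wiener solution $\uZ f$. As before,
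$\lW f=-\uW(-f)$ and $\lZ f=-\uZ(-f)$.

The following result contains \cite[Proposition~9.1 and Theorem~9.2]{BBSj}.
Its proof uses two more standard facts: each $v\in\Dp(\Om)$ has a continuous
restriction to the complement of an open set of arbitrarily small
$C_p$-capacity, and each set of zero $C_p$-capacity lies in open sets of
arbitrarily small $C_p$-capacity. See \cite[Theorems~5.29 and~5.31]{BB}.

\begin{thm}
For every $f:\Om\to\eR$,
\[
  \uZ f=\inf\{Hv: v\in\Dp(\Om) \text{ and } v\ge f
  \text{ q.e.\ outside a compact subset of } \Om\}.
\]
In particular, $\uZ f$ is unaffected by changing $f$ on a set of capacity
zero. If $f\in\Dp(\Om)$, then $\lZ f=\lW f=\uW f=\uZ f=Hf$.
\end{thm}

\begin{proof}
The inequality $\ge$ follows from~\eqref{eq-Hu}. Conversely, let
$v\in\Dp(\Om)$ satisfy $v\ge f$ in $\Om\setm(K\cup N)$, where $K\subset\Om$
is compact, $N\subset\Om$ and $C_p(N)=0$. Choose open sets $U_k$ with
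$N\subset U_k\subset\Om$ and $C_p(U_k)<(k2^k)^{-p}$, such that
$v|_{\Om\setm U_k}$ is continuous. As in the proof of Theorem~\ref{thm-maj},
there is $0\le\psi\in\Np(\Om)$ with $\psi\ge k$ on $U_k$ for all $k$. Let
$x_0\in\Om$ and apply Proposition~\ref{prop-key}.

Let $x\in\Om\setm(K\cup K_j)$, let $c<f(x)$ be real, and choose $k>j(c+j)$.
The set $(U_k\cup\{v>c\})\setm K_j$ is open and contains $x$, and $v_j>c$ in
it. Hence $u_j(x)\ge c$. Thus $u_j\ge f$ outside $K\cup K_j$, and
$\uZ f(x_0)\le\inf_ju_j(x_0)\le Hv(x_0)$.

Finally, the first part of Lemma~\ref{lem-comp}, applied to $u$ and $w-\eps$,
shows that $\lW f\le\uW f$. For $f\in\Dp(\Om)$, the formula for $\uZ(\pm f)$
therefore gives $Hf\le\lZ f\le\lW f\le\uW f\le\uZ f\le Hf$.
\end{proof}

\end{document}
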